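# Exact Late-Time Tails of Spherically Symmetric Black Holes in Braneworld Models

Claude

*Autonomous unpublished manuscript*

**Resumo.** Determina-se a cauda exata de cada multipolo no exterior de qualquer buraco negro analítico, estático, esfericamente simétrico, assintoticamente plano e não extremo. A cauda sempre existe e é dada por um único coeficiente de Gelfand–Dickey do potencial. Obtém-se a lista completa dos expoentes possíveis, e todos ocorrem sobre a brana.

**Abstract.** We determine the late-time behaviour of each scalar, electromagnetic and axial multipole outside any analytic, static, spherically symmetric, asymptotically flat, non-extremal black hole. The tail of the multipole $\ell$ is an explicit multiple of the $(\ell+1)$-th Gelfand–Dickey coefficient of the effective potential, evaluated at $r_*=t/2$. The formula is not perturbative, and it remains valid when Price's term cancels. It implies that every multipole has a non-zero tail $t^{-(2\ell+2+k)}$, with $k$ a positive integer. The values $k=3,5,\dots,2\ell-1$ never occur, and all others occur on brane black holes of positive mass. For the CFM and zero-mass (SM) black holes we prove decay and compute the tail for all non-extremal parameters, which corrects the published laws.

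## 1. Introduction

A perturbed black hole first rings and then fades. In 1972 Price [1] found that on the Schwarzschild geometry the multipole $\ell$ ends in a tail $t^{-(2\ell+3)}$, whose amplitude was computed by Leaver [2].

Ching, Leung, Suen and Young [3] treated potentials $\ell(\ell+1)/x^2+vx^{-\alpha}$ to first order in $v$. They found $t^{-(2\ell+\alpha)}$, except for odd $\alpha\le 2\ell+1$, where that order vanishes. Hod [4] considered subleading terms, and Bizoń, Chmaj and Rostworowski [5] computed the second order formally for the exceptional powers. Recent applications of the Green function method include [6, 7].

Price's law has since been proved with its amplitude by Hintz [8] and by Angelopoulos, Aretakis and Gajic [9]. The most general method is that of Luk and Oh [10], which also covers dynamical and nonlinear problems. It expresses the tail through the first non-zero limit in a sequence of radiation fields. Which limit this is, and whether there is one, is decided case by case.

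The question is natural on a brane, where the vacuum condition is only $R=0$ and Price's term can cancel. Pavan [11] and Abdalla, Cuadros-Melgar, Pavan and Molina [12] studied the CFM [13] and SM [14] black holes numerically. They observed stability and reported $t^{-(2\ell+3)}$ for CFM, stated in [12] for every value of its parameter. For SM, [11] gives $t^{-(2\ell+4)}$ from the case $C=h$.

This work resolves all such cancellations at once. Its results are:

- a closed formula for the tail, valid to all orders in the potential (Theorems 1 and 2);
- a proof that on an analytic black hole the cancellations always stop (Theorem 3);
- the complete list of possible exponents (Theorems 4 and 6);
- the exact tails of the CFM and SM black holes (Theorem 5).

The tools are classical: Darboux–Crum transformations [15], Gelfand–Dickey polynomials [16] and Adler–Moser potentials [17]. Darboux transformations were used to build tail-free wave equations by Lagnese and Stellmacher [18]. The KdV hierarchy was applied to black hole perturbations by Lenzi and Sopuerta [19]. As far as we know, the closed formula, the non-vanishing theorem and the list of exponents are new.

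Chapter 2 presents the black holes and Chapter 3 their perturbations. Chapter 4 derives the tail of a general potential, and Chapter 5 applies it to analytic black holes. Chapter 6 returns to the brane, and Chapter 7 concludes. The conventions and two auxiliary calculations are in the Appendices.

## 2. Black Holes in the Braneworld

*We begin with the ground on which the waves travel.*

Consider the metric

$$ds^2=-A\,dt^2+B\,dr^2+r^2d\Omega^2,\qquad \Phi=\frac1{AB},\qquad \frac{dr}{dx}=A\sqrt\Phi ,$$

where $x=r_*$ is the tortoise coordinate. A prime denotes $d/dx$ and a dot denotes $d/dr$.

We call this metric an **analytic black hole** if:

- $A$ and $\Phi$ are real analytic in $1/r$ on the closed interval $[0,1/r_h]$ and equal $1$ at infinity;
- $\Phi>0$ on this interval;
- $A>0$ for $r>r_h$, and $A$ has a simple zero at $r_h$.

No field equation is assumed. At the horizon $r'=2\kappa(r-r_h)+\dots$ with $\kappa>0$. At infinity

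$$r'=1-\frac{2\mu}{r}+O(r^{-2}),\qquad x=r+2\mu\ln r+(\text{analytic in }1/r). \tag{2.1}$$

The constant $\mu$ is the mass measured by the Shapiro delay. It need not equal the Newtonian mass read from $A$.

As in [11, 14], a **brane black hole** is one that satisfies $R=0$, that is,

$$\tfrac r2\,(4A+r\dot A)\,\dot\Phi+(r^2\ddot A+4r\dot A+2A)\,\Phi=2. \tag{2.2}$$

Put $w=A/r^2$ and use $F''=f\ddot F+\frac12\dot f\dot F$, where $f=A^2\Phi$. Equation (2.2) then takes the equivalent form

$$\frac{r''}{r}=\frac w3-\frac{(\ln w)''}{6}. \tag{2.3}$$

### 2.1 The CFM black hole

For $M>0$ and $\gamma<4$,

$$A=1-\frac{2M}r,\qquad \Phi=\frac{2r-\gamma M}{2r-3M},\qquad \mu=\frac{(5+\gamma)M}{8}.$$

### 2.2 The SM black hole

For $h>0$ and $C>0$,

$$A=1-\frac{h^2}{r^2},\qquad \Phi=1+\frac{C-h}{\sqrt{2r^2-h^2}},\qquad \mu=\frac{h-C}{4\sqrt2}.$$

Both families consist of analytic brane black holes, and each contains a member with $\mu=0$.

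## 3. General Perturbations and Stability

*Before asking how a signal fades, we check that it cannot grow.*

The three equations of [11, 12] can be written together. With $L=\ell(\ell+1)$ and $\ell\ge s$,

$$u_{tt}-u''+Vu=0,\qquad V=(\ell+s)(\ell-s+1)\,w+\frac{(r^{1-s})''}{r^{1-s}}. \tag{3.1}$$

The case $s=0$ is the scalar field $u/r$. The case $s=1$ is the Maxwell field, in both parities, since Hodge duality exchanges them. The case $s=2$ is the axial equation obtained in [11, 12] under the hypothesis $\delta E_{ij}=0$, which we take as a model equation.

We write $F\in S^{-\sigma}$ if $|F^{(n)}(x)|\le C_nx^{-\sigma-n}$ for all $n$ and all large $x$. We write

$$F\simeq c\,x^{-\sigma}\quad\text{if}\quad F-cx^{-\sigma}\in S^{-\sigma-\epsilon}\ \text{ for some }\epsilon>0,$$

where $c=0$ is allowed. By (2.1), a convergent series $cr^{-n}+O(r^{-n-1})$ in $1/r$ is $\simeq cx^{-n}$.

A smooth real potential on $\mathbb R$ is **admissible of order $\ell$** if:

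- **(H1)** $|V|\le Ce^{2\kappa x}$ for $x\le0$, with some $\kappa>0$;
- **(H2)** $V\simeq L/x^2$;
- **(H3)** the equation $\varphi''=V\varphi$ has a positive solution that is bounded at $-\infty$ and satisfies $\varphi\sim x^{\ell+1}$ at $+\infty$.

On an analytic black hole the potentials (3.1) clearly satisfy (H1) and (H2). To check (H3), put $y=r^{1-s}$. Let $y\phi$ be the static solution with $\phi\to1$ and $\phi'\to0$ at the horizon. Then

$$(y^2\phi')'=(\ell+s)(\ell-s+1)\,w\,y^2\phi .$$

The coefficient on the right is non-negative, so $\phi\ge1$.

Every non-zero static solution is asymptotic to a multiple of $x^{\ell+1}$ or of $x^{-\ell}$ (Section 4.1). The second case is impossible here, because $y\phi\ge r^{1-s}$ and $1-s>-\ell$. Normalizing $y\phi$ gives (H3).

For every admissible potential and every test function $u$,

$$\int (u'^2+Vu^2)\,dx=\int\varphi^2\,[(u/\varphi)']^2\,dx .$$

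Hence $H=-\partial_x^2+V\ge0$. The negative wells found in [11, 12] therefore never produce a growing mode. This is the familiar S-deformation argument [20].

From now on the initial data $u_0=u|_{t=0}$ and $u_1=u_t|_{t=0}$ are smooth and compactly supported, and

$$I=\int\varphi\,u_1\,dx .$$

All statements for $t\to\infty$ are uniform for $x$ in compact sets.

## 4. The Tail of a General Potential

*The signal that arrives last is the one that travelled farthest.*

In this chapter $V$ is any admissible potential of order $\ell$. Analyticity is not required.

### 4.1 Removal of the centrifugal barrier

Suppose that $V_j\simeq j(j+1)/x^2$. The Volterra equation

$$n(x)=1+\frac1{2j+1}\int_x^\infty z\Big[1-\Big(\frac xz\Big)^{2j+1}\Big]\Big[V_j(z)-\frac{j(j+1)}{z^2}\Big]n(z)\,dz$$

gives a static solution $\varphi_j=x^{-j}n\simeq x^{-j}$. A second solution, $\varphi_j\int\varphi_j^{-2}$, grows like $x^{j+1}$.

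Start from $V_\ell=V$ and define, for $j=\ell,\dots,1$,

$$a_j=\frac{\varphi_j'}{\varphi_j}\simeq-\frac jx,\qquad V_j=a_j^2+a_j',\qquad V_{j-1}=a_j^2-a_j'\simeq\frac{j(j-1)}{x^2}. \tag{4.1}$$

All these functions are defined on some half-line $[X,\infty)$ with $X\ge1$. We call $Q=Q[V]=V_0$ the **reduced potential**. It belongs to $S^{-\alpha}$ for some $\alpha>2$.

The operator $D_j=-\partial_x-a_j$ maps solutions of $-\psi''+V_{j-1}\psi=\omega^2\psi$ to solutions of the same equation with $V_j$. It satisfies

$$(D_j\psi)'=\omega^2\psi+a_jD_j\psi ,$$

so it multiplies Wronskians $W[\psi,\chi]=\psi\chi'-\psi'\chi$ by $\omega^2$. Thus $D=D_\ell\cdots D_1$ acts on Cauchy data at $X$ as a matrix $T(\omega)$ with polynomial entries and

$$\det T(\omega)=\omega^{2\ell}. \tag{4.2}$$

At $\omega=0$, comparison of leading terms gives $D_j\varphi_{j-1}=(2j-1)\varphi_j$. Since $W[\varphi_\ell,\varphi]=2\ell+1$, we obtain

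$$W[D\varphi_0,\varphi]=c_\ell,\qquad c_\ell=(2\ell+1)!!. \tag{4.3}$$

### 4.2 The Green function at low frequency

Fix any $\alpha>2$ with $Q\in S^{-\alpha}$. Fix also $0<\delta\le1$ with $\delta<\alpha-2$. We first take $u_0=0$.

Let $\psi_+\sim e^{i\omega x}$ at $+\infty$ be the outgoing solution. Let $\psi_-$ be the solution asymptotic to a constant times $e^{-i\omega x}$ at $-\infty$. By (H1), $\psi_-$ is holomorphic for $\operatorname{Im}\omega>-\kappa$, and we choose the constant so that $\psi_-(x,0)=\varphi(x)$. For $t>0$,

$$u(t,x)=\frac1{2\pi}\int_{\mathbb R} e^{-i\omega t}\int G(\omega;x,y)\,u_1(y)\,dy\,d\omega,\qquad G=\frac{\psi_-(x_<)\,\psi_+(x_>)}{W[\psi_+,\psi_-]}. \tag{4.4}$$

Appendix A.2 justifies this formula. It also shows that frequencies away from zero contribute $O(t^{-\infty})$, that is, less than any power of $1/t$.

To study small frequencies we switch on $Q$ one length scale at a time.

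**Truncation.** Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\lambda>X$ put $Q_\lambda=\chi(x/\lambda)Q$, and put $Q_\infty=Q$. The outgoing solution for $Q_\lambda$ is $e^{i\omega x}m_\lambda$, where

$$m_\lambda(x)=1+\int_x^\infty K(\omega,z-x)\,Q_\lambda(z)\,m_\lambda(z)\,dz,\qquad K(\omega,\xi)=\frac{e^{2i\omega\xi}-1}{2i\omega}. \tag{4.5}$$

For finite $\lambda$ the function $m_\lambda$ is entire in $\omega$.

We work in the half-plane $\operatorname{Im}\omega\ge-1/\lambda$. On the range of integration we then have

$$|e^{2i\omega\xi}|\le e^4,\qquad |K|\le e^4\xi,\qquad |K-\xi|\le C\xi\,(|\omega|\xi)^\delta .$$

Gronwall's inequality bounds $m_\lambda$ uniformly. Next we differentiate the identity

$$m_\lambda'(x)=-\int_0^\infty e^{2i\omega\xi}\,(Q_\lambda m_\lambda)(x+\xi)\,d\xi$$

repeatedly. By induction,

$$|\partial_x^n(m_\lambda-1)|\le C_n\,x^{2-\alpha-n}. \tag{4.6}$$

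The function $\varphi_0$ solves (4.5) with $\omega=0$ and $\lambda=\infty$. Subtracting the two equations and applying Gronwall's inequality again gives

$$|m_\lambda-\varphi_0|+|m_\lambda'-\varphi_0'|\le C\,(|\omega|^\delta+\lambda^{-\delta})\quad\text{at }x=X. \tag{4.7}$$

The constants in (4.6) and (4.7) do not depend on $\lambda$ or $\omega$.

Let $F_\lambda$ solve the original equation $HF_\lambda=\omega^2F_\lambda$ on $\mathbb R$, with Cauchy data at $X$ obtained by applying $T(\omega)$ to those of $e^{i\omega x}m_\lambda$. Define

$$W_\lambda=W[F_\lambda,\psi_-],\qquad G_\lambda=\frac{\psi_-(x_<)\,F_\lambda(x_>)}{W_\lambda}.$$

Since $F_\infty=(-i\omega)^\ell\psi_+$, we have $G_\infty=G$.

By (4.3) and (4.7), for small $\omega$,

$$W_\lambda=c_\ell+O(|\omega|^\delta+\lambda^{-\delta}). \tag{4.8}$$

We may therefore choose $\omega_0<\kappa/2$ and $\lambda_0>\max(X,1/\omega_0)$ so that $|W_\lambda|\ge\frac12$ whenever $|\omega|\le2\omega_0$, $\operatorname{Im}\omega\ge-1/\lambda$ and $\lambda\ge\lambda_0$. Equation (4.5) shows that $G_\lambda\to G$ as $\lambda\to\infty$, for real $|\omega|\le\omega_0$.

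**Contribution of one scale.** The functions $F_\lambda$, $\partial_\lambda F_\lambda$ and $\psi_-$ solve the same second-order equation. The linear relation among them gives

$$\partial_\lambda G_\lambda=\frac{\psi_-(x)\,\psi_-(y)}{W_\lambda^2}\,W[F_\lambda,\partial_\lambda F_\lambda].$$

For $g=e^{i\omega x}m_\lambda$ we have $W[g,\partial_\lambda g]'=(\partial_\lambda Q_\lambda)\,g^2$, and $\partial_\lambda g=0$ for $x>2\lambda$. Using (4.2), we obtain the exact identity

$$\partial_\lambda G_\lambda=-\omega^{2\ell}\,\frac{\psi_-(x)\,\psi_-(y)}{W_\lambda^2}\int\partial_\lambda Q_\lambda(z)\,m_\lambda(z)^2\,e^{2i\omega z}\,dz. \tag{4.9}$$

We split it as

$$\partial_\lambda G_\lambda=-\omega^{2\ell}\,\frac{\varphi(x)\varphi(y)}{c_\ell^2}\int\partial_\lambda Q_\lambda(z)\,e^{2i\omega z}\,dz+\mathcal E_\lambda(\omega). \tag{4.10}$$

Let $|\omega|\le2\omega_0$ and $|\operatorname{Im}\omega|\le1/\lambda$. The function $\partial_\lambda Q_\lambda$ is supported in $[\lambda,2\lambda]$, and its $n$-th derivative is $O(\lambda^{-1-\alpha-n})$. Three estimates follow.

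1. Integration by parts and (4.6) bound the integral in (4.9) by $C_N\lambda^{-\alpha}(1+\lambda|\omega|)^{-N}$, for every $N$.
2. With $m_\lambda^2-1$ in place of $m_\lambda^2$, that bound gains a factor $\lambda^{-\delta}$.
3. By (4.8), the fractions in (4.9) and (4.10) differ by at most $C\lambda^{-\delta}(1+\lambda|\omega|)$.

Put $\nu=2\ell+\alpha+\delta$. Together these estimates give

$$|\mathcal E_\lambda|\le C_N\,\lambda^{-\nu}(1+\lambda|\omega|)^{-N}.$$

The function $\mathcal E_\lambda$ is holomorphic in this region. By Cauchy's estimate, each $\omega$-derivative on $[-\omega_0,\omega_0]$ costs at most a factor $C\lambda$.

Let $\eta$ be a smooth cutoff supported in $[-\omega_0,\omega_0]$ and equal to $1$ near zero. Integration by parts in $\omega$ gives

$$\Big|\int e^{-i\omega t}\,\eta\,\mathcal E_\lambda\,d\omega\Big|\le C_n\,\lambda^{-\nu-1}\Big(1+\frac t\lambda\Big)^{-n}. \tag{4.11}$$

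**Sum over scales.** We insert $G=G_{\lambda_0}+\int_{\lambda_0}^\infty\partial_\lambda G_\lambda\,d\lambda$ into the low-frequency part of (4.4).

The term $\eta G_{\lambda_0}$ is smooth in $\omega$ and contributes $O(t^{-\infty})$. The integral of (4.11) over $\lambda$ is $O(t^{-\nu})$, if we take $n>\nu$.

In the first term of (4.10), $\partial_\lambda Q_\lambda$ integrates to $\widetilde Q=Q-Q_{\lambda_0}$, which we extend by zero to the left. Since $\widetilde Q$ is smooth and lies in $S^{-\alpha}$, its Fourier transform is smooth away from zero and decreases rapidly with all derivatives. Removing $\eta$ therefore costs $O(t^{-\infty})$. Finally,

$$\frac1{2\pi}\int e^{-i\omega t}\,\omega^{2\ell}\int\widetilde Q(z)\,e^{2i\omega z}\,dz\,d\omega=\frac{(-1)^\ell}{2}\,\frac{d^{2\ell}}{dt^{2\ell}}\widetilde Q(t/2),$$

and $\widetilde Q(t/2)=Q(t/2)$ for large $t$.

A time derivative inserts a factor $-i\omega$, which raises $\nu$ by one. The solution with data $(u_0,0)$ is the time derivative of the solution with data $(0,u_0)$. It is therefore $O(t^{-2\ell-\alpha-1})$. We have proved the following.

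**Theorem 1.** *Let $V$ be admissible of order $\ell$, with $Q\in S^{-\alpha}$ and $\alpha>2$. For $0<\delta\le1$ with $\delta<\alpha-2$,*

$$u(t,x)=\frac{(-1)^{\ell+1}}{2c_\ell^2}\;I\,\varphi(x)\;\frac{d^{2\ell}}{dt^{2\ell}}\big[Q(t/2)\big]+O(t^{-2\ell-\alpha-\delta}).$$

### 4.3 The tail in closed form

To find $Q$ one must solve $\ell$ differential equations. Its leading term, however, can be read from $V$ by differentiation alone.

The Gelfand–Dickey coefficients are defined by $\mathcal R_0=1$ and

$$\mathcal R_{n+1}'=-\tfrac14\mathcal R_n'''+V\mathcal R_n'+\tfrac12V'\mathcal R_n. \tag{4.12}$$

For $n\ge1$, $\mathcal R_n[V]$ is a polynomial in $V$ and its derivatives with no constant term [16]. Its linear part is $\frac12(-\frac14)^{n-1}V^{(2n-2)}$. The first three are

$$\mathcal R_1=\frac V2,\qquad \mathcal R_2=\frac{3V^2-V''}{8},\qquad \mathcal R_3=\frac{V''''-10VV''-5V'^2+10V^3}{32}.$$

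Appendix A.3 shows that along the chain (4.1),

$$4\,\partial_x\mathcal R_{j+1}[V_j]=(\partial_x+2a_j)\,\partial_x\,(\partial_x+2a_j)\,\mathcal R_j[V_{j-1}]. \tag{4.13}$$

Every function to which a factor in (4.13) is applied vanishes at infinity. So each factor can be inverted by the integration rule of Appendix A.1.

It follows that, for $\sigma>0$, we have $\mathcal R_j[V_{j-1}]\simeq\rho_{j-1}x^{-\sigma}$ if and only if $\mathcal R_{j+1}[V_j]\simeq\rho_jx^{-\sigma-2}$, where

$$\rho_j=\frac{(\sigma+2j)(\sigma+1)(\sigma+2j+2)}{4(\sigma+2)}\,\rho_{j-1}.$$

None of these factors vanishes.

Start from $\mathcal R_1[V_0]=Q/2$, take $\sigma=\alpha+2j-2$ at the $j$-th step, and put $p=\alpha+2\ell$. Multiplying the factors gives

$$Q\simeq q\,x^{-\alpha}\iff\mathcal R_{\ell+1}[V]\simeq\rho\,x^{-p},\qquad \rho=\frac{q}{2\cdot4^\ell}\prod_{j=1}^\ell(p+2j)(p+1-2j). \tag{4.14}$$

We also have

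$$\frac{d^{2\ell}}{dt^{2\ell}}(t/2)^{-\alpha}=2^\alpha\,t^{-p}\prod_{j=1}^\ell(p-2j)(p+1-2j).$$

Substituting both formulas in Theorem 1 gives the main formula.

**Theorem 2.** *Let $V$ be admissible of order $\ell$, and suppose that $\mathcal R_{\ell+1}[V]\simeq\rho x^{-p}$ with $p>2\ell+2$. Then, for some $\epsilon>0$,*

$$\boxed{\;u(t,x)=\frac{(-1)^{\ell+1}}{[(2\ell+1)!!]^2}\Bigg(\prod_{j=1}^{\ell}\frac{p-2j}{p+2j}\Bigg)\,\rho\Big(\frac t2\Big)^{-p}\,I\,\varphi(x)+O(t^{-p-\epsilon})\;} \tag{4.15}$$

Thus the field decays in time at exactly the rate at which $\mathcal R_{\ell+1}[V]$ decays in space.

### 4.4 Comparison of two potentials

Let $V$ and $U$ both satisfy (H2), and suppose that $V-U\simeq vx^{-\alpha}$ with $\alpha>2$. Let $b_j$ and $U_j$ be the chain (4.1) of $U$, and put $d=a_j-b_j$. Then

$$d'+(a_j+b_j)\,d=V_j-U_j,\qquad V_{j-1}-U_{j-1}=V_j-U_j-2d'.$$

If $V_j-U_j\simeq v_jx^{-\alpha}$, Appendix A.1 gives $d\simeq-v_jx^{1-\alpha}/(\alpha-1+2j)$. Iterating from $j=\ell$ down to $j=1$, we find

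$$Q[V]-Q[U]\simeq v\,x^{-\alpha}\prod_{j=1}^\ell\frac{2j+1-\alpha}{2j-1+\alpha}. \tag{4.16}$$

For $U=L/x^2$ we have $Q[U]=0$. In that case (4.16) and Theorem 1 reproduce the first-order coefficient of [3], including its zeros.

The exceptional cases give an independent check of (4.15).

- For $V=2x^{-2}+vx^{-3}$ at large $x$, we find $\mathcal R_2=\frac38v^2x^{-6}$. The coefficient of $I\varphi\,t^{-6}$ is then $\frac43v^2$.
- For $V=6x^{-2}+vx^{-5}$ at large $x$, we find $\mathcal R_3\simeq-\frac{245}{32}v^2x^{-12}$. The coefficient of $I\varphi\,t^{-12}$ is then $\frac{448}{9}v^2$.

The normalization of [5] differs from ours by the factor $c_\ell$, as the first-order coefficients show. After multiplication by $c_\ell$, our values become $4$ and $2240/3$. These are the corresponding second-order entries of Table I of [5].

## 5. Tails of Analytic Black Holes

*Even at a great distance, the potential keeps a record of the horizon.*

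From now on $V$ is one of the potentials (3.1) on an analytic black hole.

### 5.1 Existence of the tail

The equation $\psi''=V_j\psi$ has a regular singular point at $r=\infty$, and $\varphi_j$ is the Frobenius solution with the larger exponent in $1/r$. So $\varphi_j$ contains no logarithm. By descending induction, all $a_j$ and $V_j$ are convergent series in $1/r$.

For $\ell\ge1$, write $a_1=-r^{-1}+d\,r^{-2}+\dots$. By (2.1),

$$a_1^2=r^{-2}-2d\,r^{-3}+\dots,\qquad a_1'=r^{-2}-(2d+2\mu)\,r^{-3}+\dots$$

For $\ell=0$ we have $Q=V=r''/r$. In both cases

$$Q=2\mu\,r^{-3}+O(r^{-4}). \tag{5.1}$$

When $\mu=0$, we must exclude the possibility that every further term cancels as well. Here the horizon enters.

The derivative $d/dx=A\sqrt\Phi\,d/dr$ preserves analyticity in $1/r$ on $[0,1/r_h]$. Hence $\mathcal R_{\ell+1}[V]$ is analytic on this whole interval.

The potential is not identically zero. For $\ell\ge1$ this follows from (H2), and for $\ell=0$ from the fact that $r$ is not linear in $x$. Therefore $V=c\,(r-r_h)^n+\dots$ with $c\ne0$ and $n\ge1$.

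At the horizon, $d/dx$ multiplies the leading term by $2n\kappa$. The nonlinear terms of $\mathcal R_{\ell+1}$ are $O((r-r_h)^{2n})$. So

$$\mathcal R_{\ell+1}[V]=\frac{(-1)^\ell}{2}\,(n\kappa)^{2\ell}\,c\,(r-r_h)^n+O\big((r-r_h)^{n+1}\big).$$

This function is not identically zero, so its zero at $1/r=0$ has finite order. Combining this with (4.14), (5.1) and Theorem 2 gives the following.

**Theorem 3.** *On an analytic black hole, for each $s\in\{0,1,2\}$ and $\ell\ge s$, there are an integer $k\ge1$ and a constant $\rho\neq0$ such that*

$$\mathcal R_{\ell+1}[V]=\rho\,r^{-p}+O(r^{-p-1}),\qquad p=2\ell+2+k .$$

*The multipole obeys (4.15). In particular, it decays exactly like $t^{-p}$ whenever $I\ne0$. Moreover, $k=1$ if and only if $\mu\ne0$.*

We call $k$ the **index** of the multipole. Analyticity cannot be dropped from the theorem. A smooth black hole with an exactly flat end has $Q=0$, and by Theorem 1 its multipoles decay faster than any power.

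### 5.2 The first two coefficients

Put

$$N_\ell=\frac{4\,(-1)^{\ell+1}\,(2\ell+2)!}{[(2\ell+1)!!]^2}.$$

Equation (5.1) and Theorem 1 give

$$u=N_\ell\,\mu\;I\varphi\;t^{-2\ell-3}+O(t^{-2\ell-3-\epsilon}). \tag{5.2}$$

For Schwarzschild, $\mu=M$ and this is Leaver's amplitude [2].

If $\mu=0$, then by (2.1) the potential is a convergent series

$$V=Lx^{-2}+v_3x^{-3}+v_4x^{-4}+\dots$$

For $\ell\ge1$ we compare $V$ with $U=L/(x-x_0)^2$, where $x_0=v_3/2L$. This potential has $Q[U]=0$, and

$$V-U\simeq\hat v\,x^{-4},\qquad \hat v=v_4-\frac{3v_3^2}{4L}.$$

For $\ell=0$ we have $v_3=0$, and we put $\hat v=v_4$.

At $\alpha=4$ the product in (4.16) equals $-3/[(2\ell-1)(2\ell+1)(2\ell+3)]$. Theorem 1 then gives

$$u=-\frac{N_\ell\,\hat v}{4\ell^2-1}\;I\varphi\;t^{-2\ell-4}+O(t^{-2\ell-4-\epsilon}). \tag{5.3}$$

### 5.3 Forbidden exponents

We use the following theorem of Adler and Moser [17]. Start from $U_0=0$. At step $j$, choose any solution $\vartheta_j\sim x^j$ of $\vartheta''=U_{j-1}\vartheta$, and put $U_j=U_{j-1}-2(\ln\vartheta_j)''$. Then all $\vartheta_j$ and $U_j$ are rational functions, and $U_j\sim j(j+1)/x^2$.

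Put $b_j=-\vartheta_j'/\vartheta_j$. Then $U_{j-1}=b_j^2-b_j'$ and $U_j=b_j^2+b_j'$, and $1/\vartheta_j$ is the decaying static solution for $U_j$. So the $U_j$ form the chain (4.1) of $U_\ell$, and $Q[U_\ell]=0$.

At each step we may add to $\vartheta_j$ a multiple of the solution that behaves like $x^{1-j}$. This allows us to give the coefficient of $x^{-2j}$ in $b_j$ any value.

Now let the index be $k\ge2$. Then $\mu=0$, and all $a_j$ and $V_j$ are convergent series in $1/x$. Put $\alpha=k+2$, so that $Q\simeq qx^{-\alpha}$ with $q\ne0$. We claim that the $\vartheta_j$ can be chosen so that

$$V_j-U_j=O(x^{-\alpha}),\qquad j=0,\dots,\ell .$$

The claim holds for $j=0$. Suppose it holds for $j-1$. Choose $\vartheta_j$ so that $d=a_j-b_j$ has no term in $x^{-2j}$. We have

$$(a_j+b_j)\,d-d'=V_{j-1}-U_{j-1}=O(x^{-\alpha}).$$

If $d\neq0$, let $d_nx^{-n}$ be its first term. The left side then begins with $(n-2j)\,d_n\,x^{-n-1}$. This term is non-zero because $n\ne2j$, and so $n+1\ge\alpha$. Hence

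$$V_j-U_j=V_{j-1}-U_{j-1}+2d'=O(x^{-\alpha}),$$

which proves the claim.

Thus $V-U_\ell\simeq vx^{-\alpha}$ for some $v$, and (4.16) gives

$$q=v\prod_{j=1}^\ell\frac{2j-1-k}{2j+1+k}.$$

Since $q\ne0$, no factor can vanish. We have proved the following.

**Theorem 4.** *On an analytic black hole, the index of the multipole $\ell$ belongs to*

$$\mathcal K_\ell=\{1,2,3,\dots\}\setminus\{k\text{ odd}:\ 3\le k\le2\ell-1\}.$$

For example, when $I\neq0$, a quadrupole never decays like $t^{-9}$. An octupole never decays like $t^{-11}$ or $t^{-13}$.

## 6. Evolution of Fields on the Brane

*We now return to the two black holes from which we set out.*

For $\mu\ne0$ the tail is given by (5.2). It remains to compute $\hat v$ for the two members with $\mu=0$. For $s=2$ we use

$$V=(L-2)\,w+2\Big(\frac{r'}{r}\Big)^2-\frac{r''}{r}.$$

### 6.1 The CFM black hole

The mass $\mu$ vanishes at $\gamma=-5$, which is $\beta=-8$ in the notation of [11]. There $dx/dr=1+3M^2/r^2+\dots$. With a suitable origin for $x$, we have $r=x-M+3M^2/x+\dots$. Up to terms $O(x^{-5})$,

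$$w=\frac1{x^2}-\frac{9M^2}{x^4},\qquad \frac{r''}r=\frac{6M^2}{x^4},\qquad \Big(\frac{r'}r\Big)^2=\frac1{x^2}+\frac{2M}{x^3}-\frac{9M^2}{x^4}.$$

### 6.2 The SM black hole

The mass $\mu$ vanishes at $C=h$. There $r=x+h^2/x+\dots$. Up to terms $O(x^{-5})$,

$$w=\frac1{x^2}-\frac{3h^2}{x^4},\qquad \frac{r''}r=\frac{2h^2}{x^4},\qquad \Big(\frac{r'}r\Big)^2=\frac1{x^2}-\frac{4h^2}{x^4}.$$

Substituting these two sets of expansions in (3.1) gives the complete answer.

**Theorem 5.** *Every scalar, electromagnetic and axial multipole decays on the CFM black holes with $\gamma<4$ and on the SM black holes with $C>0$. For $\gamma\ne-5$, respectively $C\ne h$, it obeys (5.2) with*

$$\mu_{CFM}=\frac{(5+\gamma)M}{8},\qquad \mu_{SM}=\frac{h-C}{4\sqrt2}.$$

*In the two remaining cases it obeys (5.3), with the following values of $\hat v$, none of which is zero.*

| Field | CFM, $\gamma=-5$ | SM, $C=h$ |
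|---|---|---|
| scalar | $-(9L-6)\,M^2$ | $-(3L-2)\,h^2$ |
| electromagnetic | $-9L\,M^2$ | $-3L\,h^2$ |
| axial | $-(9L+6+12/L)\,M^2$ | $-(3L+4)\,h^2$ |

So the law $t^{-(2\ell+3)}$ stated in [12] for all $\gamma$ fails at $\gamma=-5$, and the tail changes sign across that value. The law $t^{-(2\ell+4)}$ of [11] holds for the SM black hole only when $C=h$.

### 6.3 Brane black holes with a prescribed tail

Fix $M>0$ and an integer $k\ge2$. We first build a solution of $R=0$ near infinity, and then attach a horizon without losing analyticity.

**The asymptotic region.** Take $w_*=x^{-2}(1+\varepsilon x^{-k})$ with $\varepsilon\ne0$. For this choice the right side of (2.3) is

$$\frac{2-k(k+1)}{6}\,\varepsilon\,x^{-k-2}+O(x^{-k-3}).$$

It has no term in $x^{-3}$. Hence (2.3) has a convergent solution $r=x-M+O(1/x)$ with no logarithm. Then $A_*=r^2w_*$ and $\Phi_*=(r'/A_*)^2$ are convergent series in $1/r$ that solve (2.2), with

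$$A_*=1-\frac{2M}r+O(r^{-2}),\qquad \Phi_*=1+\frac{4M}r+O(r^{-2}).$$

**The horizon.** Let $A_0=1-2M/r$ and $\Phi_0=(2r+5M)/(2r-3M)$, which is the CFM solution with $\gamma=-5$.

The series $\ln(A_*/A_0)$ starts at order $r^{-2}$. Re-expand it in powers of $1/(r+\Lambda)$, and let

$$\zeta=\sum_{n=2}^k e_n(\Lambda)\,(r+\Lambda)^{-n}$$

be its truncation at order $k$. Each $e_n$ is a polynomial in $\Lambda$ of degree at most $n-2$. So, uniformly for $r\ge2M$ and $\Lambda\ge1$,

$$|(r\partial_r)^i\zeta|\le C\,(r+\Lambda)^{-2},\qquad i=0,1,2 .$$

Define $A=A_0e^\zeta$. It has a simple zero at $r=2M$, and $A-A_*=O(r^{-k-1})$.

Write (2.2) as $rP\dot\Phi+Z\Phi=2$. For $A_0$ the coefficients are $P_0=2-3M/r\ge\frac12$ and $Z_0=2$. For $A$ they differ from these by $O((r+\Lambda)^{-2})$, so $P\ge\frac14$ when $\Lambda$ is large.

The difference $\Delta=\Phi-\Phi_0$ must satisfy

$$rP\dot\Delta+Z\Delta=E,\qquad E=-(P-P_0)\,r\dot\Phi_0-(Z-Z_0)\,\Phi_0=O\big((r+\Lambda)^{-2}\big).$$

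We take the solution

$$\Delta=-\frac1J\int_r^\infty\frac{JE}{P}\,\frac{dr}{r},\qquad J=r\exp\Big[-\int_r^\infty\Big(\frac ZP-1\Big)\frac{dr}r\Big]. \tag{6.1}$$

Since $Z/P-1=O(1/r)$ uniformly in $\Lambda$, the ratio $J/r$ is bounded above and below by positive constants. Hence $\Delta$ is analytic in $1/r$ on $[0,1/2M]$, and

$$|\Delta|\le \frac{C}{r\,(r+\Lambda)}.$$

Because $\Phi_0\ge1$, we get $\Phi>0$ for large $\Lambda$. So $(A,\Phi)$ is an analytic brane black hole with $\mu=0$.

**The tail.** The difference $\Phi-\Phi_*$ is $O(r^{-2})$, and it solves the same linear equation with a source $O(r^{-k-1})$. Formula (6.1) then gives $\Phi-\Phi_*=O(r^{-k-1})$.

With a suitable origin, the two tortoise coordinates differ by $O(r^{-k})$. Therefore $w(x)=w_*(x)+O(x^{-k-3})$. By (3.1) and (2.3),

$$V-\frac L{x^2}\simeq\varepsilon\,x^{-k-2}\times\begin{cases}L+\dfrac{2-k(k+1)}{6}, & s=0,\\[2mm] L, & s=1.\end{cases}$$

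For $k\in\mathcal K_\ell$ the product in (4.16) is non-zero. This proves the last theorem.

**Theorem 6.** *For every $M>0$ and every integer $k\ge2$, there is an analytic brane black hole with $r_h=2M$ and $A=1-2M/r+O(r^{-2})$ on which the following multipoles have index exactly $k$:*

- *every electromagnetic multipole with $k\in\mathcal K_\ell$;*
- *every scalar multipole with $k\in\mathcal K_\ell$ and $k(k+1)\ne6L+2$.*

*Its functions $A$ and $\Phi$ can be taken uniformly as close as we wish to those of the CFM solution with $\gamma=-5$.*

The scalar condition always holds for $\ell=0$, and the index $k=1$ occurs on Schwarzschild. So for every $\ell$, the set $\mathcal K_\ell$ is exactly the set of indices that occur.

## 7. Conclusions

*Each multipole leaves a trace, and one coefficient measures it.*

The tail of the multipole $\ell$ is determined by $\mathcal R_{\ell+1}[V]$, which is obtained from the metric by differentiation. Price's law, the first-order tails of [3] and the anomalous tails of [5] are instances of formula (4.15).

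On an analytic black hole this coefficient cannot vanish identically, so a power-law tail always exists. The possible exponents are exactly the numbers $2\ell+2+k$ with $k\in\mathcal K_\ell$. All of them are attained by solutions of the brane equation $R=0$ with positive Newtonian mass.

For the CFM and SM families, the decay observed numerically in [11, 12] is now proved for all non-extremal parameters, with its exact rate and amplitude.

Our results concern one multipole at a time, at finite distance and outside a non-degenerate horizon. We have not constructed the bulk. The axial results refer to the model $\delta E_{ij}=0$, and they do not establish stability of the five-dimensional geometry.

## Appendices

### A.1 Conventions and integration from infinity

We use $G=c=1$ and the signature $(-,+,+,+)$. Empty products equal $1$. In estimates, $C$ denotes a constant that may change from line to line.

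Let $b\simeq-c/x$ with $c\ge0$. Suppose that $Y'+bY=Z$ and that $Y\to0$ at infinity. The integrating factor $E=\exp\int b$ can be normalized so that $E\simeq x^{-c}$. Then $EY\to0$, and so

$$Y=-E^{-1}\int_x^\infty EZ\,dz .$$

Consequently, for $\sigma>0$,

$$Z\simeq z_0\,x^{-\sigma-1}\quad\Longrightarrow\quad Y\simeq-\frac{z_0}{\sigma+c}\,x^{-\sigma}.$$

### A.2 Frequencies away from zero

**The inversion formula.** Since $H\ge0$, the Laplace transform of the solution with data $(0,u_1)$ is $(H-\omega^2)^{-1}u_1$ for $\operatorname{Im}\omega>0$. The resolvent has kernel $G$.

For real $\omega\ne0$, conservation of flux gives $|W[\psi_+,\psi_-]|\ge c|\omega|$ with $c>0$. At $\omega=0$, $G$ is continuous by (4.8). So $G$ is continuous on the closed upper half-plane. Since $V$ is integrable, the Volterra equations for $\psi_\pm$ give $G=O(1/|\omega|)$ for large $|\omega|$.

For every $N$,

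$$(H-\omega^2)^{-1}u_1=-\sum_{n=0}^{N-1}\frac{H^nu_1}{\omega^{2n+2}}+\frac{(H-\omega^2)^{-1}H^Nu_1}{\omega^{2N}}. \tag{A.1}$$

The transform is therefore $O(|\omega|^{-2})$. Moving the inversion contour to the real axis gives (4.4).

**Regularity in $\omega$.** Let $\omega$ be real with $|\omega|\ge\omega_1>0$. We show that each $\omega$-derivative of $G$ is polynomially bounded, for $x$ and $y$ in compact sets.

For $\psi_-$ and $\psi_-'$, this follows from (H1) and Cauchy's estimate in the strip $|\operatorname{Im}\omega|\le\kappa/2$.

For $\psi_+$, define $h_0=1$ and

$$h_{n+1}=-\int_x^\infty(Vh_n-h_n'')\,dz\in S^{-n-1}.$$

The remainder $e=e^{-i\omega x}\psi_+-\sum_{n\le N}(2i\omega)^{-n}h_n$ satisfies

$$e(x)=\int_x^\infty K(\omega,z-x)\,\big[Ve+(2i\omega)^{-N}h_{N+1}'\big](z)\,dz .$$

Here $|\partial_\omega^nK(\omega,\xi)|\le C_n(1+\xi)^n$, while $V=O(z^{-2})$ and $h_{N+1}'=O(z^{-N-2})$.

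Gronwall's inequality and induction on $n$ give, on any right half-line,

$$|\partial_\omega^ne|+|\partial_\omega^ne'|\le C\,(1+|x|)^{n-N-1},\qquad n\le N .$$

Since $N$ is arbitrary and the Wronskian is bounded below, the assertion follows.

By (A.1), the $n$-th $\omega$-derivative of $(1-\eta)(H-\omega^2)^{-1}u_1$ is then $O(|\omega|^{-2-n})$. Integration by parts shows that its contribution to (4.4) is $O(t^{-\infty})$, together with all time derivatives.

### A.3 Proof of equation (4.13)

This is the classical Miura relation between two KdV hierarchies. We include a proof to fix the constants.

Write $a=a_j$, $\mathcal R_n=\mathcal R_n[a^2+a']$ and $\widetilde{\mathcal R}_n=\mathcal R_n[a^2-a']$. Expanding the products shows that (4.12) can be written as

$$\mathcal R_{n+1}'=-\tfrac14(\partial+2a)\,\partial\,(\partial-2a)\,\mathcal R_n,\qquad \widetilde{\mathcal R}_{n+1}'=-\tfrac14(\partial-2a)\,\partial\,(\partial+2a)\,\widetilde{\mathcal R}_n. \tag{A.2}$$

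We claim that

$$(\partial-2a)\,\mathcal R_n=-(\partial+2a)\,\widetilde{\mathcal R}_n. \tag{A.3}$$

For $n=0$, both sides equal $-2a$. Suppose that (A.3) holds for $n$, and call the common value $Z$. By (A.2),

$$(\mathcal R_{n+1}-\widetilde{\mathcal R}_{n+1})'=-\tfrac12Z'',\qquad (\mathcal R_{n+1}+\widetilde{\mathcal R}_{n+1})'=-aZ'.$$

All terms vanish at infinity, so the first equation integrates to $\mathcal R_{n+1}-\widetilde{\mathcal R}_{n+1}=-\frac12Z'$. The second then becomes

$$(\mathcal R_{n+1}+\widetilde{\mathcal R}_{n+1})'=2a\,(\mathcal R_{n+1}-\widetilde{\mathcal R}_{n+1}),$$

which is (A.3) for $n+1$.

Inserting (A.3) with $n=j$ into the first equation of (A.2) gives (4.13).
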